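\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newlist{parts}{enumerate}{1}
\setlist[parts]{label=\alph*.,ref=\alph*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\KL}{KL}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\triangleq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
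\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sample-Optimal Empirical Revenue Maximization in Deterministic, Fractional, and Intractable Auction Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to absolute constant factors, the number of samples needed to efficiently learn an approximately revenue-maximizing auction in deterministic, in downward-closed, and in arbitrary single-parameter environments. For deterministic environments with $n$ bidders, at most $k$ winners, and independent values in $[0,1]$, additive error $\eps$ and failure probability $\delta$ require $\Theta\bigl((nk+k^3+k^2\log\frac1\delta)/\eps^2\bigr)$ samples from each bidder. The best previous upper bound was $\tilde O(nk^2/\eps^2)$. For $\eps\le1$, the optimal bound in each of the three classes is attained by Myerson's auction for the empirical distribution, without rounding or any other regularization. The same numbers of samples suffice in intractable environments, where they preserve the approximation ratio of an arbitrary monotone algorithm. The analysis compares the true and empirical distributions one bidder at a time, and never counts auctions.
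\end{abstract}

\section{Introduction}\label{intro}

An auctioneer faces $n$ bidders whose values are drawn independently from unknown, possibly irregular, distributions $F_1,\ldots,F_n$ on $[0,H]$. She must choose an outcome from a known set $X\subseteq[0,1]^n$, the \emph{environment}. In an outcome $x\in X$, bidder $i$ wins the amount~$x_i$, and these amounts add up to at most $k$. The auctioneer sees $t$ samples from each $F_i$, as in the model of \citet{CR}. With probability at least $1-\delta$, she wants to find a truthful auction whose revenue is within an additive $\eps$ of the optimal revenue $\OPT$. How large must $t$ be, and what should she do with the samples?

The obvious candidate is the auction of \citet{Myerson} for the product of the empirical distributions, which we call the \emph{empirical auction}. \citet{GN} leave open whether this auction can overfit (see their Footnote~1), and protect against that possibility by rounding it. Their main result (Theorems 1.4 and~1.5) is that polynomial time and polynomially many samples then suffice for a single item, for position environments, and for all tractable \emph{deterministic} environments $X\subseteq\{0,1\}^n$. For intractable environments they obtain revenue $\OPT/C-\eps$ from a monotone $C$-approximation algorithm, under the hypothesis that this algorithm gives rise to at most exponentially many rounded auctions (Theorem~6.14). \citet{GW} accommodate arbitrary environments by counting discretized empirical distributions instead. Arguments that discretize the values in these ways lead to bounds that are at least cubic in $1/\eps$. For regular distributions, \citet{HT} give polynomial bounds by a rank-based method that also applies to monotone approximation algorithms.

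A quadratic dependence on $1/\eps$ was obtained for matroid environments by \citet{GHZ}, who shade the empirical distribution downward and appeal to the strong revenue monotonicity of \citet{DHP}. \citet{GHTZ} showed that for these environments the shading is unnecessary. \citet{CHMY} showed that strong revenue monotonicity fails beyond matroids, but that an approximate version of it suffices to analyze Myerson's auction for the shaded distribution in every environment. Their bounds, the best that we know of, appear in Table~\ref{table}. They are tight up to logarithmic factors for downward-closed and for arbitrary environments. For deterministic environments, the setting of the theorem of \citet{GN}, nothing better than the bound for arbitrary environments was known.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Environments & \citet{CHMY} & This paper \\
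\hline
Downward closed & $nk\log\frac{nk}{\eps\delta}$ & $Q=k\bigl(n+\log\frac1\delta\bigr)$ \\
Deterministic & $nk^2\log\frac{nk}{\eps}\log\frac{nk}{\eps\delta}$ & $Q=k\bigl(n+k^2+k\log\frac1\delta\bigr)$ \\
Arbitrary & $nk^2\log\frac{nk}{\eps}\log\frac{nk}{\eps\delta}$ & $Q=k^2\bigl(n+\log\frac1\delta\bigr)$ \\
\hline
\end{tabular}
\caption{Samples per bidder, multiplied by $\eps^2$, for $H=1$ and up to constant factors.}\label{table}
\end{table}

In this paper, we find the order of the sample complexity of all three classes, and show that attaining it requires neither rounding nor shading. Throughout, $0<\delta\le1/8$, the letter~$K$ denotes a sufficiently large absolute constant, and $Q$ is as in Table~\ref{table}.

\begin{theorem}[See also Theorems \ref{closed}, \ref{arbitrary}, \ref{deterministic}, and~\ref{lower}]\label{intro-exact}
Fix one of the three classes of environments.
\begin{parts}
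\item For every environment in the class and every $0<\eps\le H$, if $t\ge KQH^2/\eps^2$, then with probability at least $1-\delta$ the empirical auction has revenue at least $\OPT-\eps$.
\item For all integers $1\le k\le n$ and every $0<\eps\le kH/400$, the class contains an environment in which every learning algorithm with this guarantee needs at least $QH^2/(K\eps^2)$ samples.
\end{parts}
\end{theorem}

For deterministic environments this improves the previous bound by a factor of order $\min\{k,n/k\}$, which can be as large as $\sqrt n$, in addition to removing its logarithmic factors. The theorem also shows that the empirical auction does not overfit in any single-parameter environment. The learning algorithm is deterministic, takes time $O(nt\log t)$, and need not know $X$, $\eps$, or $\delta$.

Our second result covers intractable environments and the entire range of $\eps$. It makes no assumption on the approximation algorithm other than the monotonicity that truthfulness calls for.

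\begin{theorem}[See also Theorems \ref{closed}, \ref{arbitrary}, and~\ref{deterministic}]\label{intro-approx}
Fix an environment in one of the three classes, a monotone $C$-approximation algorithm $\cA$ for it, where $C\ge1$, and $0<\eps\le kH$. From $t\ge KQH^2/\eps^2$ samples, one can deterministically compute in time $O(nt\log t)$ a truthful auction that runs with $O(nt)$ calls to $\cA$ and that, with probability at least $1-\delta$, has revenue at least $\OPT/C-\eps$.
\end{theorem}

For the downward-closed and the arbitrary class, the auction of Theorem~\ref{intro-approx} simply runs $\cA$ on the empirical ironed virtual values. For the deterministic class, this plain auction achieves the bound with $k(n+k^2\log\frac1\delta)$ in place of $Q$, which is optimal for constant~$\delta$. To obtain $Q$ itself, we let the auction toss a coin for each bidder to decide which half of her samples to use.

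As an example, the knapsack problem has a monotone fully polynomial-time approximation scheme \citep{BKV}. Taking $C=1+\eps/(kH)$, we learn from $O\bigl(k(n+\log\frac1\delta)H^2/\eps^2\bigr)$ samples a polynomial-time knapsack auction with revenue at least $\OPT-2\eps$, even though running the optimal auction is NP-hard.

\medskip

We now outline the analysis, for $H=1$. Let $Z_i$ be the \emph{empirical} ironed virtual value of a bid drawn from the \emph{true} distribution $F_i$. With the true virtual values, revenue would equal expected virtual welfare. Our main lemma (Lemma~\ref{calibration}) says that $Z_i$ does not overstate the payment of bidder $i$ by much. If she wins exactly when $Z_i\ge z$, then for every small $\lambda>0$ the overstatement is at most
\[
3\lambda\cdot\PP(Z_i\ge z)+3\mu_i\cdot\bigl(1+\max\{-z,0\}\bigr).
\]
Here $\mu_i$ depends only on her own samples and has an exponential tail at scale $1/(\lambda t)$. The first term sums to at most $3\lambda k$ over the bidders. The $\mu_i$ are independent and enter additively, so we pay for no union bound over bidders or values. The same lemma shows that the largest virtual welfare attainable with the $Z_i$ is not much smaller than $\OPT$.

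The three rows of Table~\ref{table} reflect how negative the thresholds $z$ can be. In a downward-closed environment they are nonnegative. In an arbitrary environment, every bidder may contribute about $k\mu_i$. In a deterministic environment, a bidder whose threshold is below~$-1$ wins a whole unit with constant probability, so on average there are only $O(k)$ such bidders. The difficulty is that the samples determine who these bidders are, and may select those with large $\mu_i$. For exact maximization we overcome this by charging their errors to the virtual welfare that is lost when bidders are deleted at random. For approximation algorithms we use the coin tosses described above.

Two questions remain open. Our lower bounds concern the hardest environment of each class, and we do not determine the sample complexity of each individual environment. We also do not know whether the coin tosses are needed when $C>1$ or $\eps>H$.

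\subsection{Structure}

Section~\ref{definitions} sets up the model. Section~\ref{single} proves the main lemma, and Section~\ref{revenue} applies it to downward-closed environments. Section~\ref{beyond} treats arbitrary and then deterministic environments, completing the upper bounds of Theorems~\ref{intro-exact} and~\ref{intro-approx}. The lower bounds are in Appendix~\ref{lower-bounds}, and three auxiliary lemmas are proved in Appendix~\ref{proofs}.

\section{Model, Definitions, and Background}\label{definitions}

We write $N\eqdef\{1,\ldots,n\}$ and $L\eqdef\ln\frac1\delta$. We also write $y^+\eqdef\max\{y,0\}$ and $y^-\eqdef\max\{-y,0\}$, coordinatewise for vectors, and $\EE[Y;\mathcal E]\eqdef\EE[Y\one_{\mathcal E}]$. Dividing all values by~$H$, we assume from now on that $H=1$.

\subsection{Auctions}

An \emph{environment} is a nonempty compact set $X\subseteq[0,1]^n$, and $k\ge1$ is an upper bound on $\sum_ix_i$ over $x\in X$. The environment is \emph{deterministic} if $X\subseteq\{0,1\}^n$. It is \emph{downward closed} if replacing any coordinate of an outcome by $0$ gives an outcome.

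Auctions are dominant-strategy incentive compatible and individually rational on $[0,1]^n$, have nonnegative payments, and may be randomized. By \citet{Myerson}, such an auction is described by a measurable expected allocation $x(v)$ in the convex hull of~$X$, with each $x_i$ nondecreasing in $v_i$, and the expected payment of bidder $i$ is
\begin{equation}\label{payment}
r_i(v)=v_ix_i(v)-\int_0^{v_i}x_i(s,v_{-i})\,ds.
\end{equation}
The \emph{revenue} of an auction is $\EE\sum_ir_i(v)$ for $v\sim F\eqdef F_1\times\cdots\times F_n$. Its supremum over all auctions is $\OPT\in[0,k]$.

Translating $X$ does not affect~\eqref{payment}. We therefore subtract $\min_{x\in X}x_i$ from each coordinate~$i$, and assume that \emph{every bidder wins nothing in some outcome}. This preserves the bound $k$ and the class of the environment.

\subsection{Approximation Algorithms}

For $y\in\RR^n$, let $h(y)\eqdef\max_{x\in X}\ip xy$.

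\begin{definition}[Monotone Approximation Algorithm]
Let $C\ge1$. A \emph{monotone $C$-approximation algorithm} is a measurable map $\cA:\RR^n\to X$ such that each $\cA_i(y)$ is nondecreasing in $y_i$, and $\ip{\cA(y)}y\ge h(y)/C$ for every $y$.
\end{definition}

Every exact maximizer, with any tie breaking, qualifies with $C=1$. If $C>1$, then $h\ge h/C$ forces $h\ge0$ and hence $0\in X$, so the translation above does nothing. In a downward-closed environment we always take $\cA_i(y)=0$ when $y_i<0$. This is automatic for $C=1$, and otherwise zeroing these coordinates harms neither monotonicity nor the approximation ratio.

\subsection{Optimal Auctions}

Let $q_i(p)\eqdef\PP(v_i\ge p)$. We generate the values from independent \emph{quantiles} $U_i$, uniform on $(0,1]$, by $v_i\eqdef\max\{p\in[0,1]\mid q_i(p)\ge U_i\}$. Thus $v_i\ge p$ if and only if $U_i\le q_i(p)$.

In the spirit of \citet{BR}, we describe ironed virtual values through monopoly pricing. The \emph{profit} from bidder $i$ at \emph{cost} $c\in\RR$ is
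\[
\pi_i(c)\eqdef\max_{p\in[0,1]}(p-c)^+q_i(p).
\]
For $c<1$ the maximum is attained at some $p\ge c$, which we call an \emph{optimal price}. The function $\pi_i$ is convex, nonincreasing, and $1$-Lipschitz. It vanishes on $[1,\infty)$, and the price~$0$ shows that $\pi_i(c)\ge c^-$. Hence there is a random variable $\Phi_i\le1$, the ironed virtual value of bidder~$i$, such that
\[
\pi_i(c)=\EE(\Phi_i-c)^+\quad\text{for all }c.
\]
Letting $c\to-\infty$ gives $\EE\Phi_i\ge0$, and so $\EE\Phi_i^-\le1$. Let $\Phi=(\Phi_1,\ldots,\Phi_n)$ have independent coordinates. We need only the following half of Myerson's theorem.

\begin{lemma}[\citealp{Myerson}]\label{myerson}
$\OPT\le\EE h(\Phi)$.
\end{lemma}

\subsection{The Empirical Auction}

Let $\hat F_i$ be uniform over the $t$ samples of bidder $i$, and define $\hat q_i$ and $\hat\pi_i$ from it as above. Let $s_1>\cdots>s_m$ be her distinct samples, let $u_j\eqdef\hat q_i(s_j)$, and let $u_0\eqdef0$. Let $\hat R_i:[0,1]\to\RR$ be the least concave majorant of the origin and the points $(u_j,s_ju_j)$. Its slopes lie in $[-(t-1),1]$. Fix any number $B\ge t$.

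\begin{definition}[Empirical Auction]
The \emph{empirical ironed virtual valuation} $\hat\phi_i$ maps $v\in[0,1]$ to the slope of $\hat R_i$ on $[u_{j-1},u_j]$, where $s_j$ is the largest sample not exceeding $v$. If $v<s_m$, then $\hat\phi_i(v)\eqdef-B$. The \emph{empirical auction for $\cA$} chooses the outcome $\cA\bigl(\hat\phi_1(v_1),\ldots,\hat\phi_n(v_n)\bigr)$ and charges the payments~\eqref{payment}. We denote its revenue from $F$ by $\Rev$.
\end{definition}

When $C=1$, $X$ is finite, and $B$ is large enough, this is the optimal auction for $\hat F_1\times\cdots\times\hat F_n$ \citep{Elkind}, extended to all bids as in \citet{GN}. Our bounds do not depend on $B$. Sorting and a convex hull computation yield all the $\hat\phi_i$ in $O(nt\log t)$ arithmetic operations.

The function $\hat\phi_i$ is a nondecreasing, right-continuous step function. We call its values \emph{levels}. There are at most $t+1$ of them, so $O(nt)$ calls to $\cA$ determine all payments. For a level~$z$, let $p_i(z)\eqdef\min\{v\mid\hat\phi_i(v)\ge z\}$. We use two consequences of the definition. First,
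\begin{equation}\label{empirical-profit}
\hat\pi_i(c)=\max_{u\in[0,1]}\bigl(\hat R_i(u)-cu\bigr)=\EE_{v\sim\hat F_i}\bigl(\hat\phi_i(v)-c\bigr)^+.
\end{equation}
Second, for a level $z\ne-B$, the point $\hat q_i(p_i(z))$ is a breakpoint or the right endpoint of~$\hat R_i$, and it maximizes $\hat R_i(u)-zu$. Therefore
\begin{equation}\label{empirical-price}
\bigl(p_i(z)-z\bigr)\cdot\hat q_i\bigl(p_i(z)\bigr)=\hat\pi_i(z).
\end{equation}

\section{Empirical Virtual Values of a Single Bidder}\label{single}

\citet{GHZ} observed that it is essential to exploit the smaller estimation error of quantiles near $0$ and $1$. They bound the error at $q$ by a multiple of $\sqrt{q(1-q)/t}$, which cannot be done for all $q$ at once without an unbounded extra factor. We compare the error with a multiple of $q(1-q)$ instead, and keep track of the additive slack that this requires.

\begin{definition}[Deviation]\label{deviation}
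For $0<\lambda\le1/3$, let $d_i(\lambda)$ be the smallest $d\ge1/t$ such that for every $p\in[0,1]$,
\[
\bigl|q_i(p)-\hat q_i(p)\bigr|\le\lambda\cdot\min\bigl\{q_i(p)(1-q_i(p)),\ \hat q_i(p)(1-\hat q_i(p))\bigr\}+d.
\]
Once $\lambda$ is fixed, we write
\[
\mu_i\eqdef\sum_{j\ge0\,:\,2^j\lambda\le1/3}d_i(2^j\lambda)\qquad\text{and}\qquad\rho\eqdef\frac{384}{\lambda t}.
\]
\end{definition}

Note that $\mu_i\ge d_i(\lambda)$. The terms with $j\ge1$ will be needed only in Section~\ref{arbitrary-section}.

\begin{lemma}\label{tail}
The $\mu_i$ are independent, and $\EE e^{\mu_i/\rho}\le4$. Consequently, if $w_1,\ldots,w_n\in[0,w]$ are fixed numbers whose sum is at most $W$, then
\[
\EE\exp\Bigl(\frac1{w\rho}\sum_iw_i\mu_i\Bigr)\le4^{W/w},
\]
and with probability at least $1-\delta$ we have $\sum_iw_i\mu_i\le2\rho(W+wL)$.
\end{lemma}

This is the only fact about the samples that we use. From now on the samples are fixed, except where we invoke Lemma~\ref{tail}, and expectations are over fresh values $v\sim F$. Define
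\[
Z_i\eqdef\hat\phi_i(v_i),\qquad\Pi_i(c)\eqdef\EE(Z_i-c)^+,\qquad\kappa(c)\eqdef1+c^-.
\]
Since $Z_i\le1$ and $1-c\le\kappa(c)$, we have
\begin{equation}\label{profit-probability}
\Pi_i(c)\le\kappa(c)\cdot\PP(Z_i\ge c).
\end{equation}
If bidder $i$ is offered the price $p_i(z)$, then her expected empirical virtual welfare exceeds her expected payment by
\[
\err_i(z)\eqdef\EE[Z_i;\,Z_i\ge z]-p_i(z)\cdot q_i\bigl(p_i(z)\bigr).
\]
Clearly $\err_i(z)\le1$.

\begin{lemma}[Main Lemma]\label{calibration}
Let $i\in N$ and $0<\lambda\le1/3$.
\begin{parts}
\item For every level $z$ of $\hat\phi_i$,
\[
\err_i(z)\le3\lambda\frac{\Pi_i(z)}{\kappa(z)}+3d_i(\lambda)\kappa(z)\le3\lambda\PP(Z_i\ge z)+3d_i(\lambda)\kappa(z).
\]
\item For every $c\in\RR$,
\[
\Pi_i(c)\ge\Bigl(1-\frac{2\lambda}{\kappa(c)}\Bigr)\pi_i(c)-2d_i(\lambda)\kappa(c).
\]
\end{parts}
\end{lemma}

\begin{proof}
Drop the index $i$ and write $d=d_i(\lambda)$. Fix $c<1$ and write $\kappa=\kappa(c)$. From $\pi(c)\ge c^-$ and $\hat\pi(c)\ge c^-$ we get
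\begin{equation}\label{mostly-sold}
1-\frac{\pi(c)}{1-c}\le\frac1\kappa\qquad\text{and}\qquad1-\frac{\hat\pi(c)}{1-c}\le\frac1\kappa.
\end{equation}

Let $p$ be an optimal price for $F_i$ at cost $c$. Then $q(p)\ge\pi(c)/(1-c)$, and so $(p-c)q(p)(1-q(p))\le\pi(c)/\kappa$. As $0\le p-c\le\kappa$, Definition~\ref{deviation} gives
\begin{equation}\label{true-price}
\hat\pi(c)\ge(p-c)\hat q(p)\ge(1-\lambda/\kappa)\pi(c)-d\kappa.
\end{equation}
Symmetrically, if $\hat p$ is an optimal price for $\hat F_i$ at cost $c$, then
\begin{equation}\label{learned-price}
(\hat p-c)q(\hat p)\ge(1-\lambda/\kappa)\hat\pi(c)-d\kappa.
\end{equation}

Next, let $G(s)\eqdef\PP_{v\sim\hat F_i}(\hat\phi(v)>s)$. By~\eqref{empirical-profit}, $\hat\pi(c)=\int_c^1G(s)\,ds$, while $\Pi(c)=\int_c^1\PP(Z>s)\,ds$. Each set $\{v\mid\hat\phi(v)>s\}$ is empty or of the form $[p,1]$. By Definition~\ref{deviation}, Jensen's inequality, and~\eqref{mostly-sold},
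\begin{equation}\label{scores}
\begin{split}
\bigl|\Pi(c)-\hat\pi(c)\bigr|&\le\lambda\int_c^1G(s)\bigl(1-G(s)\bigr)\,ds+d\kappa\\
&\le\lambda\hat\pi(c)\Bigl(1-\frac{\hat\pi(c)}{1-c}\Bigr)+d\kappa\ \le\ \frac{\lambda\hat\pi(c)}\kappa+d\kappa.
\end{split}
\end{equation}
Part~(b) follows from \eqref{true-price} and~\eqref{scores} when $c<1$, and is trivial when $c\ge1$.

We turn to Part~(a), whose second inequality is~\eqref{profit-probability}. If $z=-B$, then $\err(z)\le1\le d\kappa(z)$, because $d\ge1/t$ and $B\ge t$. If $z=1$, then $p(z)=1$ by~\eqref{empirical-price}, and $\err(z)=0$. Otherwise take $c=z$. By~\eqref{empirical-price}, $\hat p\eqdef p(z)$ is an optimal price for $\hat F_i$ at this cost, so \eqref{learned-price} and~\eqref{scores} give
\[
\err(z)=\Pi(z)-(\hat p-z)q(\hat p)\le\frac{2\lambda\hat\pi(z)}\kappa+2d\kappa.
\]
Since $\lambda\le1/3$, inequality~\eqref{scores} also gives $\hat\pi(z)\le\frac32(\Pi(z)+d\kappa)$. Substituting this, and using $3\lambda d\le d\kappa$, completes the proof.
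\end{proof}

\section{From Virtual Welfare to Revenue}\label{revenue}

Fix a monotone $C$-approximation algorithm $\cA$, and let $x\eqdef\cA(Z)$ be the outcome of the empirical auction. Given the quantiles $U_{-i}$ of the others, bidder $i$ faces a mixture of posted prices. Indeed, let $z_1<z_2<\cdots$ be her levels, and put
\[
a_0\eqdef0,\qquad a_\ell\eqdef\cA_i(z_\ell,Z_{-i}),\qquad\alpha_\ell\eqdef a_\ell-a_{\ell-1}\ge0.
\]
Then $\sum_\ell\alpha_\ell\le1$ and $x_i=\sum_\ell\alpha_\ell\one[Z_i\ge z_\ell]$. By~\eqref{payment}, $r_i=\sum_\ell\alpha_\ell p_i(z_\ell)\one[Z_i\ge z_\ell]$. We therefore have
\begin{equation}\label{mixture}
\begin{split}
\bar x_i&\eqdef\EE[x_i\mid U_{-i}]=\sum_\ell\alpha_\ell\PP(Z_i\ge z_\ell),\\
\Delta_i&\eqdef\EE[x_iZ_i-r_i\mid U_{-i}]=\sum_\ell\alpha_\ell\err_i(z_\ell).
\end{split}
\end{equation}
Lemma~\ref{calibration}(a) thus relates $\Rev$ to $\EE\ip xZ$, which is at least $\EE h(Z)/C$. To relate $\EE h(Z)$ to $\EE h(\Phi)$, we combine Lemma~\ref{calibration}(b) with an approximate form of a standard property of the increasing convex order.

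\begin{lemma}\label{hybrid}
Let $Y$ and $Y'$ be integrable random vectors in $\RR^n$, each with independent coordinates. Suppose that $m_i\ge0$ and $\EE(Y_i-c)^+\ge\EE(Y_i'-c)^+-m_i$ for all $i\in N$ and $c\in\RR$. Then for every nonempty compact $X'\subseteq[0,1]^n$,
\[
\EE\max_{x\in X'}\ip xY\ge\EE\max_{x\in X'}\ip x{Y'}-\sum_im_i.
\]
\end{lemma}

For downward-closed environments, nothing more is needed.

\begin{theorem}[Theorems \ref{intro-exact}(a) and~\ref{intro-approx} for Downward-Closed Environments]\label{closed}
If $X$ is downward closed, then for every $0<\lambda\le1/3$,
\[
\Rev\ge(1-5\lambda)\frac{\OPT}C-5\sum_i\mu_i.
\]
In particular, if $0<\eps\le k$ and $t\ge Kk(n+L)/\eps^2$, then $\Rev\ge\OPT/C-\eps$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Only levels $z_\ell\ge0$ have $\alpha_\ell>0$. For these, $\kappa(z_\ell)=1$ and $\Pi_i(z_\ell)\le\EE[Z_i;Z_i\ge z_\ell]$. By~\eqref{mixture} and Lemma~\ref{calibration}(a), $\Delta_i\le3\lambda\EE[x_iZ_i\mid U_{-i}]+3\mu_i$. Summing over the bidders,
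\[
\Rev\ge(1-3\lambda)\frac{\EE h(Z)}C-3\sum_i\mu_i.
\]
Now take $Y=Z^+$, $Y'=(1-2\lambda)\Phi^+$, and $m_i=2\mu_i$ in Lemma~\ref{hybrid}. For $c\ge0$ its hypothesis follows from Lemma~\ref{calibration}(b), because $(Y_i'-c)^+\le(1-2\lambda)(\Phi_i-c)^+$. For $c<0$ it is equivalent to the hypothesis at $c=0$. As $h(y)=h(y^+)$ in a downward-closed environment, Lemma~\ref{myerson} gives $\EE h(Z)\ge(1-2\lambda)\OPT-2\sum_i\mu_i$. This proves the first claim.

For the second, let $\lambda=\eps/(10k)$. By Lemma~\ref{tail}, with probability at least $1-\delta$ we have $\sum_i\mu_i\le2\rho(n+L)\le\eps/10$.
\end{proof}

\section{Beyond Downward-Closed Environments}\label{beyond}

In a general environment, a bidder may win in spite of a very negative virtual value, and the factor $\kappa$ in Lemma~\ref{calibration} may be large. If $0\notin X$, then even $\EE h(Z)$ may be far below $\OPT$, because of rare bids that fall below all of the samples. We first isolate such rare events, and then bound the effect of $\kappa$.

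\subsection{Low Bidders and Fallback Outcomes}

The lemmas and propositions of this section assume that
\begin{equation}\label{small}
\lambda\le1/8\qquad\text{and}\qquad\mu_i\le1/20\quad\text{for every }i\in N.
\end{equation}

\begin{definition}[Low Bidder]
Bidder $i$ is \emph{low} if $U_i>1-2\mu_i$.
\end{definition}

Conditioning on a bidder not being low removes $\kappa$ from Lemma~\ref{calibration}(b).

\begin{lemma}\label{low}
For every $i\in N$:
\begin{parts}
\item $\PP(Z_i\ge-1)\ge1/3$.
\item $\EE[(Z_i-c)^+\mid i\text{ is not low}]\ge\EE(\Phi_i-2\lambda-c)^+-5\mu_i$ for every $c\in\RR$.
\item $\EE[Z_i^-\mid i\text{ is not low}]\le3/2$.
\end{parts}
\end{lemma}

\begin{proof}
Drop the index $i$. By~\eqref{profit-probability}, Lemma~\ref{calibration}(b), and $\pi(-1)\ge1$, we have $2\PP(Z\ge-1)\ge\Pi(-1)\ge1-\lambda-4\mu\ge2/3$. This is Part~(a).

For Part~(b), we claim that $\pi(c+2\lambda)\le(1-2\lambda/\kappa(c))\pi(c)$. If $c+2\lambda\ge1$, then the left-hand side is zero. Otherwise the claim follows from convexity, $\pi(1)=0$, and $1-c\le\kappa(c)$. Moreover $\kappa(c)\le2+\pi(c+2\lambda)$, since $\pi(c+2\lambda)\ge c^--2\lambda$. Lemma~\ref{calibration}(b) therefore gives
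\[
\Pi(c)\ge(1-2\mu)\pi(c+2\lambda)-4\mu.
\]
Let $z^\circ$ be the value that $Z$ takes when $U=1-2\mu$. For $c\ge z^\circ$, a low bidder contributes nothing to $\Pi(c)$. The conditional expectation then equals $\Pi(c)/(1-2\mu)$, which is at least $\pi(c+2\lambda)-5\mu$, as required. As $c$ decreases below $z^\circ$, the conditional expectation grows at rate~$1$, while $\pi(c+2\lambda)$ grows at rate at most~$1$. So the inequality holds for all $c$.

Letting $c\to-\infty$ in Part~(b) shows that the conditional mean of $Z$ is at least $\EE\Phi-2\lambda-5\mu\ge-1/2$. Part~(c) follows, since $Z^-\le1-Z$.
\end{proof}

Lemmas~\ref{hybrid} and~\ref{low}(b) imply that for every nonempty compact $X'\subseteq X$,
\begin{equation}\label{welfare}
\EE\Bigl[\max_{x'\in X'}\ip{x'}Z\Bigm|\text{no bidder is low}\Bigr]\ge\EE\max_{x'\in X'}\ip{x'}\Phi-2\lambda k-5\sum_i\mu_i.
\end{equation}

For each bidder $i$ we fix, independently of the samples, a \emph{fallback outcome} $f^i\in X$ in which she wins nothing. If $C>1$, we take $f^i=0$. In either case $\ip{\cA(y)}y\ge\ip{f^i}y$ for every $y$. If all coordinates of $y$ are at most $1$, then also $\ip{\cA(y)}y\le k-\cA_i(y)y_i^-$. Hence, for every $z\le1$,
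\begin{equation}\label{veto}
\cA_i(z,Z_{-i})\cdot z^-\le V_i,\qquad\text{where }V_i\eqdef k+\ip{f^i}{Z^-}.
\end{equation}
Note that $V_i$ does not depend on $Z_i$. We also define $b_i\eqdef\cA_i(-1,Z_{-i})$. By monotonicity and Lemma~\ref{low}(a),
\begin{equation}\label{deep}
b_i\le3\bar x_i.
\end{equation}

Let $S\subseteq N$ be a set of bidders, to be chosen according to the environment. Let $\cG$ be the event that no bidder in $S$ is low. Let $\cG_i$ be the event that no bidder in $(S\cup\supp f^i)\setminus\{i\}$ is low. By Lemma~\ref{low}(c),
\begin{equation}\label{fallback}
\EE[V_i;\cG_i]\le3k.
\end{equation}

\begin{lemma}\label{accounting}
\[
\Rev\ge\frac{\EE[h(Z);\cG]}C-\sum_i\EE[\Delta_i;\cG_i]-6k\sum_{i\in S}\mu_i-2\sum_i\sum_{j\in(\supp f^i)\setminus S}\mu_j.
\]
\end{lemma}

\begin{proof}
Payments are nonnegative and $\cG_i$ is determined by $U_{-i}$, so
\[
\EE r_i\ge\EE[r_i;\cG_i]=\EE[x_iZ_i;\cG_i]-\EE[\Delta_i;\cG_i].
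\]
We replace $\cG_i$ by $\cG$ in the first term. The event $\cG_i\setminus\cG$ is empty if $i\notin S$. If $i\in S$, it is the intersection of $\cG_i$ with the event that $i$ is low, and \eqref{veto} and~\eqref{fallback} give $\EE[x_iZ_i;\cG_i\setminus\cG]\ge-2\mu_i\cdot3k$. On $\cG\setminus\cG_i$, some bidder in $(\supp f^i)\setminus S$ is low. Since $x_iZ_i\le1$, we get $\EE[x_iZ_i;\cG\setminus\cG_i]\le2\sum_{j\in(\supp f^i)\setminus S}\mu_j$. It remains to sum over $i$ and use $\ip xZ\ge h(Z)/C$.
\end{proof}

\subsection{Arbitrary Environments}\label{arbitrary-section}

Inequality~\eqref{veto} allows the allocation of a bidder to decay as slowly as $V_i/|z|$. Applying Lemma~\ref{calibration}(a) with a single value of $\lambda$ would then lose a logarithmic factor. We avoid this by using larger values of $\lambda$ where the allocation is smaller.

\begin{proposition}\label{arbitrary-bound}
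In every environment, $\Rev\ge\OPT/C-23\lambda k-91k\sum_i\mu_i$.
\end{proposition}

\begin{proof}
Take $S=N$, so that the last sum in Lemma~\ref{accounting} is empty. We have $\PP(\cG)\ge1-2\sum_i\mu_i$ and $0\le\OPT\le k$. So~\eqref{welfare} and Lemma~\ref{myerson} give
\[
\EE[h(Z);\cG]\ge\OPT-2\lambda k-7k\sum_i\mu_i.
\]

Fix $i$ and $U_{-i}$, and consider the expression~\eqref{mixture} for $\Delta_i$. By Lemma~\ref{calibration}(a), the levels $z_\ell\ge-1$ contribute at most $3\lambda\bar x_i+6\mu_i$ in total. Every other level with $\alpha_\ell>0$ has $0<a_\ell\le b_i$. For $j\ge0$, let $I_j$ consist of those among them for which
\[
4^{-j-1}b_i<a_\ell\le4^{-j}b_i.
\]
Then $\sum_{\ell\in I_j}\alpha_\ell\le4^{-j}b_i$. By~\eqref{veto}, every $\ell\in I_j$ satisfies $\kappa(z_\ell)\le2z_\ell^-\le2\cdot4^{j+1}V_i/b_i$. If $2^j\lambda\le1/3$, then Lemma~\ref{calibration}(a) with $2^j\lambda$ in place of $\lambda$ yields
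\[
\sum_{\ell\in I_j}\alpha_\ell\err_i(z_\ell)\le3\cdot2^{-j}\lambda b_i+24\,d_i(2^j\lambda)V_i.
\]
If $2^j\lambda>1/3$, then the first term on the right is an upper bound by itself, as $\err_i\le1$. Summing over $j$ and using~\eqref{deep},
\[
\Delta_i\le3\lambda\bar x_i+6\mu_i+6\lambda b_i+24\mu_iV_i\le21\lambda\bar x_i+6\mu_i+24\mu_iV_i.
\]
By~\eqref{fallback}, $\sum_i\EE[\Delta_i;\cG_i]\le21\lambda k+78k\sum_i\mu_i$. Now apply Lemma~\ref{accounting}.
\end{proof}

\begin{theorem}[Theorems \ref{intro-exact}(a) and~\ref{intro-approx} for Arbitrary Environments]\label{arbitrary}
If $0<\eps\le k$ and $t\ge Kk^2(n+L)/\eps^2$, then $\Rev\ge\OPT/C-\eps$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Let $\lambda=\eps/(46k)$. By Lemma~\ref{tail}, with probability at least $1-\delta$ we have $\sum_i\mu_i\le2\rho(n+L)\le\eps/(182k)$. Then~\eqref{small} holds, and Proposition~\ref{arbitrary-bound} gives the result.
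\end{proof}

The events on which Theorems~\ref{closed} and~\ref{arbitrary} succeed involve the environment only through~$k$. These guarantees therefore hold even if $X$ and $\cA$ are chosen after the samples are seen.

\subsection{Deterministic Environments}

Let $X\subseteq\{0,1\}^n$, and identify each outcome with its set of winners. We now take $S$ to be a fixed outcome, with $S=\emptyset$ if $C>1$, and we use $f^i=S$ for every $i\notin S$. For these bidders $\cG_i=\cG$, and $V_i$ equals $V\eqdef k+\sum_{j\in S}Z_j^-$. Define
\[
T_i\eqdef\EE[b_iV;\cG]\quad\text{for }i\notin S,\qquad T_i\eqdef0\quad\text{for }i\in S.
\]
The number $T_i$ is determined by the samples of the bidders \emph{other than} $i$. Under~\eqref{small}, inequalities \eqref{deep} and~\eqref{fallback} give
\begin{equation}\label{T}
T_i\le3k\qquad\text{and}\qquad\sum_iT_i\le3\,\EE\Bigl[V\sum_{i\notin S}x_i;\cG\Bigr]\le9k^2.
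\end{equation}

\begin{proposition}\label{deterministic-bound}
There are weights $w_i\in[11,70k]$, which do not depend on the samples and satisfy $\sum_iw_i\le11n+59k^2$, such that
\[
\Rev\ge\frac{\OPT}C-5\lambda k-\sum_iw_i\mu_i-3\sum_iT_i\mu_i.
\]
If $C=1$ and $\sum_i\mu_i\le1/36$, then the inequality holds without its last term.
\end{proposition}

\begin{proof}
For $D\subseteq N\setminus S$, let $h_D(y)$ be the maximum of $\ip{x'}y$ over the outcomes $x'$ that are disjoint from $D$. The outcome $S$ is one of these. From now on, let $D$ be a random set that contains each $i\notin S$ with probability $18\mu_i$, independently of everything else.

\medskip\noindent\emph{Virtual welfare survives the deletion of $D$.}
Take $\Phi$ independent of $D$ and of the quantiles, and let $S^*$ be the lexicographically first outcome that attains $h(\Phi)$. Put
\[
V^*\eqdef k+\sum_{j\in S}\Phi_j^-\qquad\text{and}\qquad w_i^*\eqdef\EE[V^*;\,i\in S^*].
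\]
Since $\EE\Phi_j^-\le1$, we have $w_i^*\le2k$ and $\sum_iw_i^*\le2k^2$. For a fixed set $J\subseteq N\setminus S$, we may use the outcome $S^*$ when it avoids $J$, and $S$ otherwise. This shows that
\[
\EE h_J(\Phi)\ge\EE h(\Phi)-\sum_{i\in J}w_i^*.
\]
Condition on $\cG$, on $D$, and on the set $D'$ of low bidders, and let $J=D\cup D'$. Then $h_D(Z)\ge h_J(Z)$, and $h_J(Z)$ depends only on bidders who are not low, so~\eqref{welfare} applies to it. Given $\cG$, each $i\notin S$ belongs to $J$ with probability at most $20\mu_i$. Averaging, and using Lemma~\ref{myerson}, $0\le\OPT\le k$, and $\PP(\cG)\ge1-2\sum_{i\in S}\mu_i$, we obtain
\begin{equation}\label{deleted}
\EE[h_D(Z);\cG]\ge\OPT-2\lambda k-\sum_i(5+20w_i^*)\mu_i-2k\sum_{i\in S}\mu_i.
\end{equation}

\medskip\noindent\emph{The first claim.}
Given $U_{-i}$, either bidder $i$ never wins and $\Delta_i=0$, or a single level $\theta_i$ carries all of the weight in~\eqref{mixture}. In the latter case, Lemma~\ref{calibration}(a) gives
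\begin{equation}\label{threshold}
\Delta_i\le3\lambda\bar x_i+3\mu_i(1+\theta_i^-).
\end{equation}
If $\theta_i<-1$, then $b_i=1$, and $\theta_i^-\le V_i$ by~\eqref{veto}. So in all cases $\Delta_i\le3\lambda\bar x_i+6\mu_i+3\mu_ib_iV_i$. By~\eqref{fallback},
\begin{equation}\label{errors}
\sum_i\EE[\Delta_i;\cG_i]\le3\lambda k+6\sum_i\mu_i+9k\sum_{i\in S}\mu_i+3\sum_iT_i\mu_i.
\end{equation}
Substitute \eqref{deleted} and~\eqref{errors} into Lemma~\ref{accounting}, using $h\ge h_D$. The first claim follows with
\[
w_i\eqdef11+17k\cdot\one[i\in S]+2\bigl|\{j\in S\mid i\in f^j\}\bigr|+20w_i^*.
\]
These weights satisfy the stated bounds, because every outcome has at most $k$ winners.

\medskip\noindent\emph{The second claim.}
Let $C=1$. For $i\notin S$, put $g_i\eqdef h(Z)-h_{\{i\}}(Z)\ge0$. Suppose that $\theta_i<-1$. The outcome $\cA(\theta_i,Z_{-i})$ contains $i$ and is optimal at $(\theta_i,Z_{-i})$. So whenever $Z_i\ge-1$,
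\[
h(Z)\ge h(\theta_i,Z_{-i})+Z_i-\theta_i\ge h_{\{i\}}(Z)+\theta_i^--1.
\]
By Lemma~\ref{low}(a), $\theta_i^-\le1+3\EE[g_i\mid U_{-i}]$. This bound trivially holds when $\theta_i\ge-1$ too. Using it in~\eqref{threshold} for the bidders outside $S$, we may replace the last term of~\eqref{errors} by $\EE\bigl[\sum_{i\notin S}9\mu_ig_i;\cG\bigr]$.

Now fix $Z$. We have $g_i=0$ unless $i$ is a winner in $x=\cA(Z)$. For a winner $i\notin S$, consider the event that $i$ is the only winner in $D$. Its probability is at least $18\mu_i(1-18\sum_j\mu_j)\ge9\mu_i$, and on it $h(Z)-h_D(Z)\ge g_i$. These events are disjoint, so
\[
h(Z)-\sum_{i\notin S}9\mu_ig_i\ge\EE_Dh_D(Z).
\]
In Lemma~\ref{accounting}, the new error term is thus paid for by passing from $h$ to $h_D$, and~\eqref{deleted} gives the second claim with the same weights.
\end{proof}

When the second claim does not apply, we must bound $\sum_iT_i\mu_i$. Each $T_i$ is independent of $\mu_i$, but the vector $(T_i)_{i\in N}$ is not independent of the vector $(\mu_i)_{i\in N}$. The following auction lets us argue as if it were.\footnote{The device is a form of symmetrization. Random choices between two copies of the data are used in a related way by \citet{SZ}.}

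\begin{definition}[Split Empirical Auction]
Divide the samples of each bidder $i$ into two halves of size $\lfloor t/2\rfloor$, with empirical ironed virtual valuations $\hat\phi_i^0$ and $\hat\phi_i^1$. The \emph{split empirical auction for $\cA$} draws $\sigma\in\{0,1\}^n$ uniformly, independently of the bids, and runs the empirical auction for $\cA$ with $(\hat\phi_i^{\sigma_i})_{i\in N}$.
\end{definition}

This auction is truthful for every value of $\sigma$. Its revenue is averaged over $\sigma$.

\begin{theorem}[Theorems \ref{intro-exact}(a) and~\ref{intro-approx} for Deterministic Environments]\label{deterministic}
Let $X$ be deterministic and let $0<\eps\le k$. Each of the following auctions has revenue at least $\OPT/C-\eps$ with probability at least $1-\delta$:
\begin{parts}
\item the empirical auction, if $C=1$, $\eps\le1$, and $t\ge Kk(n+k^2+kL)/\eps^2$;
\item the empirical auction, if $t\ge Kk(n+k^2L)/\eps^2$;
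\item the split empirical auction, if $t\ge Kk(n+k^2+kL)/\eps^2$.
\end{parts}
\end{theorem}

\begin{proof}
Probabilities in this proof are over the samples. It suffices to bound the failure probability by $5\delta$, since replacing $\delta$ by $\delta/5$ at most doubles $L$. Let $\lambda=\eps/(10k)$, so that $5\lambda k=\eps/2$. In Part~(c), define $\rho$ with $\lfloor t/2\rfloor$ in place of $t$. For $K$ large enough we have
\[
\rho\cdot(n+k^2+kL)\le\eps/1000
\]
in all three parts, and also $\rho k^2L\le\eps/1000$ in Part~(b).

Let $\cM$ be the event that~\eqref{small} holds. Since $\eps\le k$, we have $1/(20\rho)\ge n/k+k+L\ge2\sqrt n+L$. By Lemma~\ref{tail}, $\cM$ fails with probability at most $4ne^{-2\sqrt n-L}\le\delta$. By the same lemma, except with probability $\delta$,
\begin{equation}\label{fixed-weights}
\sum_iw_i\mu_i\le2\rho(11n+59k^2+70kL)\le\eps/4.
\end{equation}

\medskip\noindent\emph{Part (a).}
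As $w_i\ge11$ and $\eps\le1$, inequality~\eqref{fixed-weights} implies that $\sum_i\mu_i\le1/44$. Apply the second claim of Proposition~\ref{deterministic-bound}.

\medskip\noindent\emph{Part (b).}
It remains to show that $\sum_iT_i\mu_i\le\eps/12$. Let $\cM_i$ be the event that $\mu_j\le1/20$ for all $j\ne i$. The variable $T_i\one_{\cM_i}$ is independent of $\mu_i$, and $\PP(\mu_i\le1/20)\ge1/2$. Hence $\EE[T_i;\cM_i]\le2\EE[T_i;\cM]$. Lemma~\ref{tail} gives $\PP(\mu_i>s)\le4e^{-s/\rho}$, and so $\EE(\mu_i-\rho L)^+\le4\rho\delta$. By~\eqref{T},
\[
\EE\Bigl[\sum_iT_i(\mu_i-\rho L)^+;\cM\Bigr]\le4\rho\delta\sum_i\EE[T_i;\cM_i]\le72k^2\rho\delta.
\]
By Markov's inequality and~\eqref{T} again, outside an event of probability at most $\delta$, the event $\cM$ implies that $\sum_iT_i\mu_i\le(9L+72)k^2\rho\le\eps/12$.

\medskip\noindent\emph{Part (c).}
Let $\mu_i^0$ and $\mu_i^1$ be the values of $\mu_i$ for the two halves. Let $T_i^\sigma$ and $\cM^\sigma$ be $T_i$ and $\cM$ for the halves selected by $\sigma$. Except with probability $4\delta$, both \eqref{small} and~\eqref{fixed-weights} hold for each of the vectors $\mu^0$ and $\mu^1$. In that case $\cM^\sigma$ holds for every $\sigma$. Averaging Proposition~\ref{deterministic-bound} over $\sigma$, the revenue is then at least
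\[
\frac{\OPT}C-\frac{3\eps}4-3\,\EE_\sigma\sum_iT_i^\sigma\mu_i^{\sigma_i}.
\]
Since $T_i^\sigma$ does not depend on $\sigma_i$, we may flip $\sigma_i$ in the $i$th summand without changing its average. In the case at hand, the last average therefore equals
\[
Y\eqdef\EE_\sigma Y_\sigma,\qquad\text{where}\quad Y_\sigma\eqdef\sum_i\one_{\cM^\sigma}T_i^\sigma\mu_i^{1-\sigma_i}.
\]
For fixed $\sigma$, the weights $\one_{\cM^\sigma}T_i^\sigma$ depend only on the selected halves. They are thus jointly independent of $(\mu_i^{1-\sigma_i})_{i\in N}$, and they always obey the bounds in~\eqref{T}. Conditioning on the selected halves, Lemma~\ref{tail} gives $\EE e^{Y_\sigma/(3k\rho)}\le4^{3k}$. By Jensen's inequality, the same bound holds for $Y$. So except with probability $\delta$, we have $Y\le2\rho(9k^2+3kL)\le\eps/12$, as required.
\end{proof}

\appendix

\section{Matching Lower Bounds}\label{lower-bounds}

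For constant $\delta$, the lower bound $\Omega(nk/\eps^2)$ for matroids is due to \citet{GHZ}, and the lower bound $\Omega(nk^2/\eps^2)$ for arbitrary environments is due to \citet{CHMY}. The constructions below follow their approach of giving each bidder one of two similar distributions. We give a full proof in order to obtain the dependence on $\delta$ and the bound for deterministic environments.

\begin{theorem}[Detailed version of Theorem \ref{intro-exact}(b)]\label{lower}
Let $1\le k\le n$ be integers and let $0<\eps\le k/400$. Suppose that a (possibly randomized) algorithm for the environment $X$ takes $t$ samples from each bidder and, for every $F$, outputs with probability at least $1-\delta$ an auction with revenue at least $\OPT-\eps$.
\begin{parts}
\item If $X=\{x\in\{0,1\}^n\mid\sum_ix_i\le k\}$, then $t=\Omega\bigl(k(n+L)/\eps^2\bigr)$.
\item If $X=\bigl\{0,\frac km\one_{\{1,\ldots,m\}}\bigr\}$, where $\max\{2,k\}\le m\le n$, then $t=\Omega\bigl(k^2(m+L)/\eps^2\bigr)$.
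\end{parts}
\end{theorem}

The environment of Part~(a) belongs to all three classes. It gives the first row of Table~\ref{table}, and all three rows when $k=1$. For $k\ge2$, Part~(b) with $m=n$ gives the third row. With $m=k$ its environment is a deterministic public project, and the larger of the two bounds gives the second row.

We use a variant of Assouad's method, together with the standard inequalities
\[
\mathrm{TV}\le\sqrt{\KL/2},\qquad1-\mathrm{TV}\ge\tfrac12e^{-\KL},\qquad\KL\le\chi^2
\]
between the total variation distance and the Kullback--Leibler and $\chi^2$ divergences \citep[Section~2.4]{Tsybakov}. Given distributions $P^0,P^1$ and $\sigma\in\{0,1\}^m$, let $F^\sigma$ give each bidder $i\le m$ the distribution $P^{\sigma_i}$, and every other bidder the value $0$. The \emph{loss} of an auction is $\OPT$ minus its revenue.

\begin{lemma}\label{assouad}
Let $\gamma>0$. Suppose that for every auction there are functions $\zeta_i:\{0,1\}^{m-1}\to[0,1]$ such that its loss on each $F^\sigma$ is at least $\gamma\sum_{i\le m}|\zeta_i(\sigma_{-i})-\sigma_i|$. If an algorithm has loss at most $\gamma m/8$ with probability at least $1-\delta$ on every $F^\sigma$, then
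\[
t\cdot\KL(P^1\|P^0)\ge\frac{m+L}{24m}.
\]
\end{lemma}

\begin{proof}
Write $\tau\eqdef t\KL(P^1\|P^0)$, and draw $\sigma$ uniformly. Let $\alpha$ be one minus the total variation distance between the $t$-fold products of $P^0$ and of $P^1$. These two products have a common component of mass $\alpha$. We may therefore generate the samples so that each bidder $i\le m$ is \emph{hidden} with probability $\alpha$, independently of $\sigma$ and of the other bidders, and the samples of a hidden bidder are drawn from the common component.

Condition on the set $R$ of hidden bidders, the samples, the coins of the algorithm, and the coordinates of $\sigma$ outside $R$. The auction is now fixed, and $(\sigma_i)_{i\in R}$ is uniform. So $\sum_{i\in R}|\zeta_i(\sigma_{-i})-\sigma_i|$ lies in $[0,|R|]$ and has mean $|R|/2$. It thus exceeds $|R|/4$ with probability at least $1/3$ when $R\ne\emptyset$. It follows that
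\[
\delta\ge\tfrac13\PP(|R|\ge m/2).
\]
If $\tau\le1/8$, then $\alpha\ge3/4$, and Markov's inequality for $m-|R|$ gives $\delta\ge1/6$, a contradiction. Hence $m\le8m\tau$. Also $\delta\ge\alpha^m/3\ge(e^{-\tau}/2)^m/3$, so $L\le m(\ln6+\tau)\le16m\tau$. Add the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
For a distribution with support $s_1>\cdots>s_r=0$, the (unironed) virtual value is
\[
\varphi(s_j)\eqdef\frac{s_jq(s_j)-s_{j-1}q(s_{j-1})}{\PP(v=s_j)},
\]
where the subtracted term is $0$ for $j=1$. By~\eqref{payment}, the revenue of an auction is at most $\EE\ip{x(v)}{\varphi(v)}$, with equality if the allocation depends only on the bids rounded down to the support \citep{Elkind}. In both constructions below, a monotone rule maximizes $\ip x{\varphi(v)}$ at every profile. The loss of any auction is therefore at least
\begin{equation}\label{loss}
\EE\bigl[h(\varphi(v))-\ip{x(v)}{\varphi(v)}\bigr],
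\end{equation}
and the integrand is nonnegative. Below, $\pm$ stands for $+$ under $P^1$ and for $-$ under $P^0$.

\medskip\noindent\emph{Part (a).}
Let $m=n$, $\beta=k/(6n)$, and $\eta=192\eps/k\le1/2$. A value equals $1$ with probability $\beta$, equals $1/2$ with probability $\beta(1\pm\eta)$, and is $0$ otherwise. Then
\[
\varphi(1)=1,\qquad\varphi(1/2)=\frac{\pm\eta}{2(1\pm\eta)},\qquad\varphi(0)<0.
\]
Serving up to $k$ bidders with the highest positive virtual values is a monotone maximizer.

By Markov's inequality, with probability at least $1/2$, at most $k-1$ bidders other than $i$ have nonzero values. Let $\zeta_i(\sigma_{-i})$ be the expectation of $x_i(1/2,v_{-i})$ conditioned on this event. When at most $k$ values are nonzero, the integrand of~\eqref{loss} is the sum of the nonnegative terms $\varphi_i^+-x_i\varphi_i$. If $v_i=1/2$, the $i$th term equals $|\varphi_i|\cdot|x_i-\sigma_i|$. The hypothesis of Lemma~\ref{assouad} thus holds with $\gamma=\beta\eta/4$, for which $\gamma m/8=\eps$. Finally,
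\[
\KL(P^1\|P^0)\le(2\beta\eta)^2\Bigl(\frac2\beta+\frac32\Bigr)\le9\beta\eta^2,
\]
and so $t\ge(n+L)/(36k\eta^2)$.

\medskip\noindent\emph{Part (b).}
Let $\eta=168\eps/k\le1/2$. A value is $0$ with probability $(1\pm\eta)/m$, and $1$ otherwise. Then $\varphi(1)=1$ and $\varphi(0)=1-m/(1\pm\eta)$, so $\varphi$ is increasing.

Consider the profile in which $i$ is the only one of the first $m$ bidders to have value $0$. Let $\zeta_i$ be the probability that the auction chooses the nonzero outcome at this profile. The virtual welfare of that outcome is $\pm k\eta/(1\pm\eta)$. The probability of the profile is at least
\[
\frac{1\pm\eta}m\Bigl(1-\frac3{2m}\Bigr)^{m-1}\ge\frac{1\pm\eta}m\,e^{-3},
\]
where we used $1-s\ge e^{-s/(1-s)}$ and $m\ge2$. By~\eqref{loss}, the hypothesis of Lemma~\ref{assouad} holds with $\gamma=k\eta/(21m)$, for which $\gamma m/8=\eps$. Finally,
\[
\KL(P^1\|P^0)\le(2\eta/m)^2(2m+2)\le12\eta^2/m,
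\]
and so $t\ge(m+L)/(288\eta^2)$.
\end{proof}

\section{Proofs Omitted from the Main Text}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{myerson}]
Realize $\Phi_i$ as a nonincreasing function of $U_i$. Then for every $u\in[0,1]$,
\[
\EE[\Phi_i;U_i\le u]=\inf_{c\in\RR}\bigl(\pi_i(c)+cu\bigr).
\]
Suppose that bidder $i$ buys at price $p$ exactly when $v_i$ lies in $[p,1]$, or exactly when it lies in $(p,1]$. Up to a null set, this event is $\{U_i\le u\}$ for some $u\le q_i(p)$. For every $c$ we have $(p-c)u\le\pi_i(c)$, so her expected payment $pu$ is at most $\EE[\Phi_i;U_i\le u]$. Given $v_{-i}$, every nondecreasing allocation rule is a mixture of such rules, and~\eqref{payment} is linear in the allocation. Hence every auction has revenue at most $\EE\ip{x(v)}\Phi\le\EE h(\Phi)$.
\end{proof}

The next proof is an instance of the martingale method for line-crossing inequalities; see \citet{HRMS} for the general method, and \citet{Reeve} for a martingale treatment of the empirical distribution function.

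\begin{proof}[Proof of Lemma~\ref{tail}]
Each $\mu_i$ depends only on the samples of bidder $i$, so the $\mu_i$ are independent. Generate her samples from $t$ independent uniform quantiles, and let $\hat u$ denote the fraction of these quantiles that are at most $u$. Then $\hat q_i(p)=\hat u$ for $u=q_i(p)$.

For $0<|\beta|\le1/2$ and $0\le u\le1/2$, put
\[
M_u\eqdef(1+\beta)^{t\hat u}\Bigl(1-\frac{\beta u}{1-u}\Bigr)^{t(1-\hat u)}.
\]
Consider the alternative under which the quantiles have density $1+\beta$ on $[0,1/2]$ and $1-\beta$ on $(1/2,1]$. Then $M_u$ is its likelihood ratio when only the quantiles in $[0,u]$ are revealed. So $M_u$ is a nonnegative right-continuous martingale with mean $1$. By the maximal inequality, for every $r>0$ we have $\sup_u\ln M_u\le r$ except with probability $e^{-r}$. Now
\[
\frac{\ln M_u}t=(\hat u-u)\ell_u-\KL\bigl(\mathrm{Ber}(u)\,\big\|\,\mathrm{Ber}((1+\beta)u)\bigr),
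\]
where $\ell_u\eqdef\ln(1+\beta)-\ln\bigl(1-\frac{\beta u}{1-u}\bigr)$ has the sign of $\beta$ and satisfies $|\ell_u|\ge|\beta|/2$. By $\KL\le\chi^2$, the divergence is at most $2\beta^2u/(1-\beta^2)\le3\beta^2u$.

Use both $\beta=\lambda/24$ and $\beta=-\lambda/24$. Treat $u\ge1/2$ in the same way, by reflecting the quantiles and passing to one-sided limits. Except with probability $4e^{-r}$, for all $u\in[0,1]$ we then have
\[
|\hat u-u|\le\frac\lambda4\min\{u,1-u\}+\frac{48r}{\lambda t}\le\frac\lambda2u(1-u)+\frac{48r}{\lambda t}.
\]
Since $u(1-u)\le\hat u(1-\hat u)+|\hat u-u|$, this also implies that $|\hat u-u|\le\lambda\hat u(1-\hat u)+96r/(\lambda t)$. Therefore
\[
\PP\Bigl(d_i(\lambda)>\frac{96r}{\lambda t}\Bigr)\le4e^{-r}\qquad\text{for every }r\ge\ln4.
\]
(For such $r$ the threshold exceeds $1/t$.) In other words, $\lambda td_i(\lambda)/96$ is stochastically dominated by $\ln4$ plus a standard exponential variable. It follows that $\EE\exp(\lambda td_i(\lambda)/192)\le4$ for every $0<\lambda\le1/3$.

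Next,
\[
\frac{\mu_i}\rho=\sum_{j\ge0\,:\,2^j\lambda\le1/3}2^{-j-1}\cdot\frac{2^j\lambda t\,d_i(2^j\lambda)}{192}.
\]
The coefficients $2^{-j-1}$ sum to at most $1$, so convexity gives $\EE e^{\mu_i/\rho}\le4$. By Jensen's inequality, $\EE e^{w_i\mu_i/(w\rho)}\le4^{w_i/w}$, and multiplying over $i$ gives the bound on the weighted sum. Its tail bound follows from Markov's inequality and $\ln4\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hybrid}]
Let $g:\RR\to\RR$ be convex, nondecreasing, and $1$-Lipschitz. For every $c_0$, there is a measure $\nu$ of mass at most $1$ on $[c_0,\infty)$ such that
\[
g(\max\{z,c_0\})=g(c_0)+\int(z-c)^+\,d\nu(c)\qquad\text{for all }z.
\]
Integrating the hypothesis against $\nu$ and letting $c_0\to-\infty$ shows that $\EE g(Y_i)\ge\EE g(Y_i')-m_i$. As a function of any one coordinate, $y\mapsto\max_{x\in X'}\ip xy$ is such a function $g$. Take $Y$ and $Y'$ independent, and replace the coordinates of $Y$ by those of $Y'$ one at a time.
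\end{proof}

\end{document}
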